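\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Asymmetric cooperative motion]{Asymmetric cooperative motion: a strong law, fluctuations, the exact rate, and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Addario-Berry, Beckman and Lin showed that nearest-neighbour asymmetric cooperative motion on $\Z$, divided by $n^{1/(m+1)}$, converges in distribution to a multiple of a Beta variable. We prove that the convergence is almost sure, for every $m>0$ and every non-degenerate step law with a finite non-zero mean, and that the condition on the mean is necessary. Under finite variance we prove a central limit theorem around the random limit. For bounded steps we find a logarithmic delay, and show that the Kolmogorov distance to the limit is asymptotic to a positive multiple of $n^{-1/(m+1)}\log n$. We also prove a limit theorem on $\Z^d$ for every $d\ge2$.
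\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the model and the main results}

This paper shows that the Beta limit of asymmetric cooperative motion is an almost sure limit, describes the corrections to it, and finds what replaces it in higher dimensions. A cooperative motion is a random walk which can step only when $m$ independent copies of itself occupy its site.

Fix a real $m>0$ and probability distributions $\mu,\nu$ on $\Z^d$. Let $X_0$ have law $\mu$, write $p_n(x)=\P(X_n=x)$, and set
\[
X_{n+1}=X_n+I_nD_n .
\]
Given the past $\cF_n$, the variables $I_n$ and $D_n$ are independent, $D_n$ has law $\nu$, and $I_n$ is Bernoulli with parameter $r_n=p_n(X_n)^m$. For integer $m$ and $d=1$ this is the process defined in \cite[(1.1)]{ACM}. Throughout, $D$ has law $\nu$, and \emph{we assume that $\nu$ is not a point mass and that its support generates the group $\Z^d$}. Sublattices are discussed in Section~\ref{s.open}.

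Suppose first that $d=1$. When $\sigma=\E D$ exists, put
\[
\alpha=\frac{m+1}{m},\qquad \ell_t=(m+1)\Big(\frac{|\sigma|t}{m^m}\Big)^{1/(m+1)},\qquad \Phi(x)=\min(1,x_+^\alpha).
\]
Thus $\Phi$ is the $\mathrm{Beta}(\alpha,1)$ distribution function. The main theorem of Addario-Berry, Beckman and Lin \cite{ACM}, which extends a result of \cite{HRW}, says that the law of $\operatorname{sign}(\sigma)X_n/\ell_n$ converges to $\mathrm{Beta}(\alpha,1)$ when $m\ge1$, $|D|\le1$ and $\sigma\neq0$. Our first result is that each trajectory converges, under the weakest possible moment assumption.

\begin{thm}\label{t.slln}
Let $d=1$ and $m>0$, and let $\mu$ be arbitrary. Then $X_n/n^{1/(m+1)}$ converges almost surely to a finite limit which is not almost surely zero if and only if $\E|D|<\infty$ and $\sigma\ne0$. In that case
\[
\operatorname{sign}(\sigma)\,X_n/\ell_n\longrightarrow B\quad\text{almost surely},
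\]
where $B$ is $\mathrm{Beta}(\alpha,1)$-distributed.
\end{thm}

By reflection we may take $\sigma>0$. Since $B$ is defined on the same probability space as the walk, we can ask how $X_n$ fluctuates around $\ell_nB$.

\begin{thm}\label{t.clt}
Let $d=1$, $m>0$, $\sigma>0$, $\E D^2<\infty$ and $\E|X_0|<\infty$. Then
\[
\Big(B,\ \frac{X_n-\ell_nB}{\sqrt{\ell_nB}}\Big)\xrightarrow{d}\Big(B,\ \sqrt{\E D^2/\sigma}\;\mathcal N\Big),
\]
where $\mathcal N$ is a standard Gaussian independent of $B$.
\end{thm}

The \emph{laws} of $X_n$ and $\ell_nB$ are much closer than these fluctuations suggest. To first order they differ by a shift of order $\log n$.

\begin{thm}\label{t.rate}
Let $d=1$, $m>0$ and $\sigma>0$, and let $\mu$ and $\nu$ have finite support. There is $\gamma=\gamma(m,\nu)\in[0,\infty)$, which is zero if and only if $D\ge0$ almost surely, such that uniformly in $x$,
\[
\P(X_n\le x)=\Phi\Big(\frac{x+\kappa\log n}{\ell_n}\Big)+o\Big(\frac{\log n}{\ell_n}\Big),
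\qquad \kappa=\frac{\E D^2}{2m(m+1)\sigma}+\frac{m\gamma}{m+1}.
\]
In particular, $\sup_x|\P(X_n/\ell_n\le x)-\Phi(x)|\sim\alpha\kappa\,\ell_n^{-1}\log n$.
\end{thm}

For example, when $m=1$ and $D$ is Bernoulli$(q)$, the case treated in \cite{HRW}, this distance is asymptotic to $(\log n)/(4\sqrt{qn})$.

Now let $d\ge2$, and write points of $\R^d$ as $(x,y)\in\R\times\R^{d-1}$. The drift and the diffusion across it both survive in the limit, which is governed by
\begin{equation}\label{e.pde}
\partial_t\rho+\partial_x(\rho^{m+1})=\tfrac12\Delta_y(\rho^{m+1}).
\end{equation}
A \emph{source solution} is a distributional solution $\rho\in C((0,\infty);L^1(\R^d))$ of \eqref{e.pde} with the following properties: it is bounded on $[s,\infty)\times\R^d$ for each $s>0$; each $\rho(t)$ is a probability density; $\rho(t)\to\delta_0$ weakly as $t\to0$; and $t^{1/m}\rho(t)$ is nondecreasing in $t$. The last property serves as an entropy condition.

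Assume that $\E|D|<\infty$, that $\E D\ne0$, and that the component of $D$ orthogonal to $\E D$ has finite variance. Since the support of $\nu$ spans $\R^d$, there is an invertible linear map $T$ such that $TD=(D',D'')$ has $\E D'=1$, $\E D''=0$ and $\operatorname{Cov}D''=\mathrm{Id}$. Put
\[
\beta=\frac1{2+m(d+1)},\qquad L_n=(|\det T|^mn)^\beta,\qquad Q_n=\operatorname{diag}(L_n^{-2},L_n^{-1},\dots,L_n^{-1})\,T .
\]

\begin{thm}\label{t.high}
For all $d\ge2$ and $m>0$, equation \eqref{e.pde} has exactly one source solution $\rho$. For $\nu$ as above and any $\mu$, the law of $Q_nX_n$ converges weakly to the law with density $\rho(1)$. More strongly, if $V$ is independent of the walk and uniform on $[0,1)^d$, the density of $Q_n(X_n+V)$ converges to $\rho(1)$ in $L^1$.
\end{thm}

Theorem~\ref{t.slln} contains the distributional limit for bounded steps with drift conjectured in \cite[Section 5.2]{ACM}. The cases $0<m<1$ and $d\ge2$ are also raised in \cite[Section 5]{ACM}. Since that paper, symmetric nearest-neighbour motion has been treated on $\Z$ in \cite{SCM} and on $\Z^d$ in \cite{HD}. Morfe \cite{Morfe} and Chen, Duquesne and Shi \cite{CDS} have proved Beta limits for broad classes of monotone two-input recursions, which include nearest-neighbour cooperative motions with $m=1$. The limit theorems in these works concern the law at a single time. We know of no earlier pathwise limit theorem for the asymmetric model, nor of a sharp rate or a limit theorem in $d\ge2$.

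\subsection{Proof technique}

With $Ah=h-\nu*h$ and $\phi_n=p_n^{m+1}$, the mass functions satisfy
\begin{equation}\label{e.rec}
p_{n+1}=p_n-A\phi_n .
\end{equation}
We show in Section~\ref{s.mono} that, after a fixed time shift, $n^{1/m}p_n(x)$ is nondecreasing in $n$. This is a discrete-time form of the estimates of Aronson and B\'enilan \cite{AB} and B\'enilan and Crandall \cite{BC}; see \cite{KZ,DM} for spatially discrete Aronson--B\'enilan estimates. The need to wait until the atoms are small already appears in \cite{ACM}.

The argument of \cite{ACM} compares distribution functions, and it is shown there that this comparison fails for longer steps. We use instead the potential of $p_n$ with respect to the Green function of $\nu$, which is close to the distribution function and does obey a comparison principle. The idea of combining time monotonicity with a Green function is taken from Bonforte and V\'azquez \cite{BV}. In Section~\ref{s.slln} we prove that the walker's quantile within its own law converges, and deduce Theorem~\ref{t.slln} without any PDE theory. Section~\ref{s.clt} proves Theorem~\ref{t.clt}.

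Section~\ref{s.rate} proves Theorem~\ref{t.rate}. Subadditivity shows that the left edge of the law retreats by about $\gamma\log n$, and explicit barriers carry this information into the bulk. Barriers are also the method of \cite{CDS}. For related results on monotone schemes, including logarithmic errors in rarefaction waves, see \cite{Har,IPZ}.

Section~\ref{s.high} proves Theorem~\ref{t.high} by compactness and uniqueness. Limit equations with diffusion only across the drift are known for convection--diffusion equations \cite{EVZ,EFL}. Our uniqueness proof adapts Pierre's use of potentials \cite{Pierre} and Oleinik's use of one-sided bounds \cite{Ol}.

\subsection{Notation}

Constants $c,C>0$ may depend on $m,\mu,\nu$ and may change from line to line. We put $\theta=1/\alpha$, $f(s)=s-s^{m+1}$ and $p^*=(m+1)^{-1/m}$. The function $f$ is concave on $[0,1]$ and increasing on $[0,p^*]$. The steps actually taken are i.i.d., so $X_n=X_0+S_{N_n}$, where $N_n=\sum_{k<n}I_k$ and $S$ is a $\nu$-random walk started at $0$ and independent of $X_0$. When $d=1$ we write $F_n(x)=\P(X_n\le x)$. For $\sigma>0$ we often use the identities
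\begin{equation}\label{e.ell}
\sigma\Big(\frac\alpha{\ell_t}\Big)^{m+1}=\frac1{mt},\qquad
\ell_t'=\frac{\ell_t}{(m+1)t}=\sigma\Big(\frac\alpha{\ell_t}\Big)^m .
\end{equation}

\section{Relaxation and monotonicity in time}\label{s.mono}

This section applies in every dimension and needs no moment assumption.

\begin{prop}\label{p.mono}
After $\mu$ is replaced by the law of $X_{n_0}$ for a suitable $n_0$, we have $\|p_n\|_\infty\le p^*/2$ for all $n$, and $n^{1/m}p_n(x)$ is nondecreasing in $n$ for every $x$. Moreover, for $n\ge1$,
\begin{equation}\label{e.AB}
A\phi_n\le\frac{p_n}{mn},\qquad \|A\phi_n\|_1\le\frac2{mn}.
\end{equation}
\end{prop}

A fixed time shift preserves the hypotheses of our theorems and does not affect their conclusions, so we make this replacement in all later sections. The proof needs one lemma.

\begin{lemma}\label{l.relax}
$\|p_n\|_\infty\to0$.
\end{lemma}

\begin{proof}
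Let $\bar\nu<1$ be the largest atom of $\nu$. A walker at $x$ leaves with probability at least $(1-\bar\nu)p_n(x)^m$, and a walker elsewhere lands on $x$ with probability at most $\bar\nu$. Hence
\[
1-p_{n+1}(x)\ge(1-\bar\nu)\big(1-f(p_n(x))\big)\ge(1-\bar\nu)(1-f(p^*))=:\delta>0 .
\]
Fix any $0<\eps<\min(p^*,1-\delta)$ with $f(\eps)\le f(1-\delta)$. By concavity, for $0<\lambda\le\eps$ and $0\le s\le1-\delta$,
\[
(s-\lambda)_+=(f(s)-f(\lambda))_++(s^{m+1}-\lambda^{m+1})_+ .
\]
Let $J_n(\lambda)=\sum_x(p_n(x)-\lambda)_+$. Apply Jensen's inequality to $p_{n+1}=f(p_n)+\nu*\phi_n$ and use $(a+b)_+\le a_++b_+-\min(a_-,b_+)$. For $n\ge1$ this gives
\begin{equation}\label{e.diss}
J_n(\lambda)-J_{n+1}(\lambda)\ge\sum_{x,j}\nu(j)\min\big\{(f(\lambda)-f(p_n(x+j)))_+,\ (\phi_n(x)-\lambda^{m+1})_+\big\}.
\end{equation}

Fix $j\ne0$ with $\nu(j)>0$, let $K=\lceil2/\eps\rceil$, and fix $K+1$ disjoint closed intervals of positive length in $(\eps/2,\eps)$, with midpoints $\lambda_0,\dots,\lambda_K$. Suppose $p_n(x)\ge\eps$. One of the $K$ numbers $p_n(x+ij)$, $1\le i\le K$, is at most $\eps/2$, and one of the intervals contains none of them. So the sequence $(p_n(x+ij))_{0\le i\le K}$ jumps downwards over that interval. By \eqref{e.diss}, the nonnegative, nonincreasing quantity $\sum_iJ_n(\lambda_i)$ then drops by at least some $c(\eps)>0$. This can happen for only finitely many $n$.
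\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.mono}]
Let $c_0=1/(m+2)$ and $c_{n+1}=c_n(1-c_n)^m$. By Lemma~\ref{l.relax} we may assume that $\|p_0\|_\infty^m\le c_0$ and that $\|p_n\|_\infty\le p^*/2$ for all $n$. We claim that $A\phi_n\le c_np_n$. For $n=0$ this holds because $A\phi_0\le\phi_0$.

If the claim holds for $n$, then with $\lambda=1-c_n\ge1/2$ we have $p_n\le p_{n+1}/\lambda\le p^*$. Therefore
\begin{align*}
\nu*\phi_{n+1}&\ge\lambda^{m+1}\nu*\phi_n=\lambda^{m+1}\big(p_{n+1}-f(p_n)\big)\\
&\ge\lambda^{m+1}\big(p_{n+1}-f(p_{n+1}/\lambda)\big)=\phi_{n+1}-c_{n+1}p_{n+1},
\end{align*}
which is the claim for $n+1$.

Since $1/c_{n+1}\ge1/c_n+m$, we have $c_n\le1/(mn+m+2)$. This gives the first bound in \eqref{e.AB}, and the second follows because $\sum_xA\phi_n(x)=0$. Finally, $p_{n+1}\ge(1-c_n)p_n$ and $(1-c_n)^{-1}\le e^{1/(m(n+1))}\le(1+1/n)^{1/m}$.
\end{proof}

\section{Almost sure convergence}\label{s.slln}

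In Sections~\ref{s.slln}--\ref{s.rate} we take $d=1$. Except in the proof of necessity, we assume $\E|D|<\infty$ and $\sigma>0$. The main step towards Theorem~\ref{t.slln} is the following.

\begin{prop}\label{p.rank}
$U_n=F_n(X_n)$ converges almost surely to a variable $U$ which is uniform on $[0,1]$.
\end{prop}

Let $G(x)=\sum_{k\ge0}\P(S_k=x)=G(0)\P(S\text{ visits }x)$, and define
\[
u_n=\sigma\,G*p_n,\qquad M=\sigma G(0).
\]
Since $AG=\delta_0$, we have
\begin{equation}\label{e.pot}
0\le u_n\le M,\qquad Au_n=\sigma p_n,\qquad u_{n+1}=u_n-\sigma\phi_n .
\end{equation}

We compare $u_n$ with $F_n$ through Wiener's lemma, as in the proof of the renewal theorem in \cite{EFP}. Let $\nabla h(x)=h(x)-h(x-1)$ and $a=A\ind_{[0,\infty)}$. Thus $a(j)=\P(D>j)$ for $j\ge0$, $a(j)=-\P(D\le j)$ for $j<0$, and $Ah=a*\nabla h$. The Fourier transform of $a\in\ell^1$ equals $\sigma$ at $0$ and $(1-\E e^{i\xi D})/(1-e^{i\xi})$ elsewhere on the circle, so it has no zero. Wiener's lemma gives $b\in\ell^1$ with $a*b=\delta_0$ and $\sum_jb(j)=1/\sigma$. If $\E D^2<\infty$ then $\sum|ja(j)|<\infty$, and the same lemma with weight $1+|j|$ gives $\sum|jb(j)|<\infty$; see \cite{GRS}. If $D$ is bounded, the transform of $b$ is analytic, so $b$ decays exponentially.

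The bounded function $\tilde G=b*\ind_{[0,\infty)}$ solves $A\tilde G=\delta_0$ and vanishes at $-\infty$. Letting $k\to\infty$ in $\tilde G(x)-\E\tilde G(x-S_k)=\sum_{i<k}\P(S_i=x)$ shows that $\tilde G=G$. Hence $u_n=\sigma b*F_n$, $u_n(-\infty)=0$, $u_n(+\infty)=1$ and $M\ge1$.

\begin{lemma}\label{l.pot}
For $n\ge1$,
\begin{equation}\label{e.ole}
p_n\le\frac\alpha{\ell_n}u_n^{1-\theta}\le\frac C{\ell_n},\qquad\|\nabla\phi_n\|_1\le\frac Cn .
\end{equation}
There are positive $\eps_n\to0$ such that $u_n(x)$ is within $\eps_n$ of both $F_n(x)$ and $F_n(x-1)$, for all $x\in\Z$. If $\E D^2<\infty$ then $\eps_n\le C/\ell_n$.
\end{lemma}

\begin{proof}
Convolving \eqref{e.AB} with $G\ge0$ gives $\sigma\phi_n\le u_n/(mn)$, which by \eqref{e.ell} is the first bound. The second follows from $\nabla\phi_n=b*A\phi_n$. Finally, take $\eps_n=\|p_n\|_\infty+\sigma\sum_j|b(j)|\min(1,|j|\,\|p_n\|_\infty)$.
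\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.rank}]
We have $F_{n+1}=F_n-a*\phi_n$, and
\[
\E F_{n+1}(x+D)-F_{n+1}(x)=\sum_ja(j)p_{n+1}(x+j+1).
\]
So the drift $\Delta_n=\E[U_{n+1}-U_n\mid\cF_n]$ satisfies
\[
\E|\Delta_n|\le\sum_j|a(j)|\sum_x\big|\phi_n(x)p_{n+1}(x+j+1)-p_n(x)\phi_n(x-j)\big| .
\]
Replace $p_{n+1}$ by $p_n$. This costs at most $\|a\|_1\|\phi_n\|_\infty\|A\phi_n\|_1\le C/n^2$.

For $|j|\le\ell_n$, compare both products with $p_n(x)\phi_n(x)$. Since $s^m|t-s|\le|t^{m+1}-s^{m+1}|$ for $s,t\ge0$, the sum over $x$ is at most
\[
(2|j|+1)\|p_n\|_\infty\|\nabla\phi_n\|_1\le C(|j|+1)/(n\ell_n).
\]
For $|j|>\ell_n$ we have $|a(j)|\le\P(|D|>\ell_n)$. These terms contribute at most $2\|\phi_n\|_1\P(|D|>\ell_n)$ in total, and $\|\phi_n\|_1\le\|p_n\|_\infty^m\le C\ell_n/n$. Altogether,
\[
\E|\Delta_n|\le\frac{C\,\E[\min(|D|,\ell_n)^2]}{n\ell_n}+\frac C{n^2}.
\]
Now $\sum_n\min(y,\ell_n)^2/(n\ell_n)\le Cy$ for $y\ge0$, so $\sum_n\E|\Delta_n|<\infty$. Thus $U_n$ is the sum of an $L^1$-bounded martingale and an absolutely convergent series, and it converges almost surely. The limit is uniform because $\|p_n\|_\infty\to0$.
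\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.slln}]
\emph{Sufficiency.} Let $B=U^\theta$, which has distribution function $\Phi$. By \eqref{e.ell} and \eqref{e.ole},
\begin{equation}\label{e.speed}
\sigma r_n\le\ell_n'\,u_n(X_n)^\theta .
\end{equation}
Since $u_n(X_n)\to U$, the sums $\Lambda_n=\sum_{k<n}r_k$ satisfy $\limsup\sigma\Lambda_n/\ell_n\le B$. By L\'evy's conditional Borel--Cantelli lemma, either $N_n$ and $\Lambda_n$ are both bounded, or $N_n\sim\Lambda_n\to\infty$. The strong law for $S$ then gives
\begin{equation}\label{e.clock}
X_n=\sigma\Lambda_n+o(\ell_n)\quad\text{almost surely}.
\end{equation}
So $0\le\liminf X_n/\ell_n\le\limsup X_n/\ell_n\le B$. In particular $F_n(-\delta\ell_n)\to0$ for each $\delta>0$.

On the other hand, concavity and Lemma~\ref{l.pot} give, for $x\in\Z$,
\[
(F_n(x)+\eps_n)^\theta-(F_n(x-1)+\eps_n)^\theta\le\theta(F_n(x-1)+\eps_n)^{\theta-1}p_n(x)\le1/\ell_n .
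\]
Summing over $-\delta\ell_n<x\le X_n$ yields $U_n^\theta\le X_n/\ell_n+\delta+o(1)$. Hence $\liminf X_n/\ell_n\ge B$.

\emph{Necessity.} Let $\lambda_n=n^{1/(m+1)}$, and suppose $X_n/\lambda_n$ has a finite almost sure limit. Then $|X_{n+1}-X_n|>\lambda_n$ only finitely often. By the conditional Borel--Cantelli lemma, $\Sigma=\sum_nr_n\P(|D|>\lambda_n)$ is almost surely finite. For $K,\delta>0$,
\[
\P(p_n(X_n)\le\delta/\lambda_n)\le\P(|X_n|>K\lambda_n)+(2K+1)\delta .
\]
So by tightness there is $c>0$ with $\P(r_n\ge c\lambda_n^{-m})\ge3/4$ for all $n\ge1$. Choose $H$ with $\P(\Sigma\le H)\ge1/2$. Then
\[
H\ge\E[\Sigma;\Sigma\le H]\ge\frac c4\sum_{n\ge1}\lambda_n^{-m}\P(|D|>\lambda_n).
\]
As $\sum_{n:\lambda_n<y}\lambda_n^{-m}\sim(m+1)y$, this forces $\E|D|<\infty$. If $\E D=0$ then $S$ is recurrent. In that case $X_n$ is eventually constant or returns to $X_0$ infinitely often, and the limit is zero.
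\end{proof}

\section{Gaussian fluctuations}\label{s.clt}

Assume the hypotheses of Theorem~\ref{t.clt}. We show that the drift of the walker is nearly linear in its position, which reduces the theorem to the martingale central limit theorem.

\begin{prop}\label{p.linear}
Let $R_k=\sigma r_k-X_k/((m+1)k)$. Then $\sum_{1\le k<n}\E|R_k|=o(\ell_n^{1/2})$.
\end{prop}

The proof uses a one-sided estimate on $F_n$. Let $Z=X_0+\inf_{k\ge0}S_k$, so that $X_n\ge Z$ and $u_0(x)\le M\P(Z\le x)$. The infimum of a walk with positive drift and finite variance is integrable \cite{KW}, so $\E|Z|<\infty$.

\begin{lemma}\label{l.upper}
Uniformly in $x$, $F_n(x)\le\Phi(x/\ell_n)+o(\ell_n^{-1/2})$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and a large $n$. Let $z=\delta\ell_n^{1/2}$ and $\omega=\max(1,(\ell_n/z)^{1-m})$, and define $t_0$ by $\ell_{t_0}=z$. For a large constant $K$ put $z_k=(1+M)z+K\omega\sum_{i<k}(t_0+i)^{-1}$ and $q_k=M\P(Z\le-z)+z_k/\ell_n$. We claim that
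\begin{equation}\label{e.ind}
u_k(x)\le q_k+\big((x+z_k)_+/\ell_{t_0+k}\big)^\alpha\qquad(0\le k\le n,\ x\in\Z).
\end{equation}
For $k=0$, the first term suffices when $x\le-z$, and the second is at least $M$ otherwise.

Assume \eqref{e.ind} for $k$, and write $t=t_0+k$ and $v=(x+z_k)/\ell_t$. If $v\le0$, the claim for $k+1$ follows from $u_{k+1}\le u_k$. If $v\ge2M$, it follows from $u_{k+1}\le M$. Otherwise let $r=v\ell_t/(\sigma t)$, which lies in $[0,1]$ as $t_0$ is large. Young's inequality and \eqref{e.ell} give $\sigma\phi_k\ge r\sigma p_k-v^\alpha/t$. So by \eqref{e.pot},
\[
u_{k+1}(x)\le(1-r)u_k(x)+r\,\E u_k(x-D)+v^\alpha/t .
\]
For every real $h$,
\[
\min\{M,(v+h)_+^\alpha\}\le v^\alpha+\alpha v^{\alpha-1}h+Cv^{\min(\alpha-2,0)}h^2 .
\]
For $\alpha\le2$ this follows by scaling from $(1+h)_+^\alpha\le1+\alpha h+Ch^2$. For $\alpha>2$ it is Taylor's formula when $|h|\le1$, and is immediate when $|h|>1$. Taking $h=-D/\ell_t$, we get
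\[
u_{k+1}(x)\le q_k+\Big(1-\frac1{mt}\Big)v^\alpha+\frac{Cv^{\min(\alpha-1,1)}}{t\ell_t}
\le q_k+\Big(1-\frac1{mt}\Big)v^\alpha+\frac{C\omega}t\Big(\frac1{\ell_n}+\frac{v^{\alpha-1}}{\ell_t}\Big).
\]
The last step is trivial if $m\ge1$. If $m<1$, distinguish whether or not $v\le(\ell_t/\ell_n)^m$, and use $\ell_t\ge z$. By convexity, the right side of \eqref{e.ind} for $k+1$ is at least
\[
q_k+\frac{K\omega}{t\ell_n}+\Big(1+\frac1t\Big)^{-1/m}\Big(v^\alpha+\frac{K\omega v^{\alpha-1}}{t\ell_t}\Big).
\]
Since $(1+1/t)^{-1/m}\ge1-1/(mt)\ge1/2$, the induction closes with $K=2C$.

As $\Phi$ is Lipschitz and $F_n\le\min(1,u_n+\eps_n)$, the case $k=n$ gives
\[
F_n(x)\le\Phi(x/\ell_n)+M\P(Z\le-z)+C(z+\omega\log n)/\ell_n .
\]
Here $\P(Z\le-z)=o(1/z)$ and $\omega\log n=o(\ell_n^{1/2})$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.linear}]
Given the walk, let $\tilde U_k$ be uniform on $[F_k(X_k-1),F_k(X_k)]$. Then $\tilde U_k$ is uniform on $[0,1]$, and $X_k$ is a nondecreasing function of it. Hence, with $h_k(x)=F_k(x)-\Phi(x/\ell_k)$,
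\[
\E|X_k-\ell_k\tilde U_k^\theta|=\int_\R|h_k|,\qquad \ell_k\E B-\E X_k=\int_\R h_k .
\]
By \eqref{e.speed} and Lemma~\ref{l.pot}, $e_k:=\ell_k'(\tilde U_k+\eps_k)^\theta-\sigma r_k$ is nonnegative. Also
\begin{equation}\label{e.small}
\ell_k'\,\E\big[(\tilde U_k+\eps_k)^\theta-\tilde U_k^\theta\big]\le C\ell_k'\eps_k\le C/k .
\end{equation}
Summing $\E X_{k+1}-\E X_k=\sigma\E r_k$ gives $\E X_n+\sum_{1\le k<n}\E e_k\le\ell_n\E B+C\log n$. Therefore
\[
\sum_{1\le k<n}\E e_k+\int|h_n|\le2\int(h_n)_++C\log n .
\]
The right side is $o(\ell_n^{1/2})$. Indeed, the integral over $x<0$ is at most $\E|Z|$, Lemma~\ref{l.upper} applies on $[0,\ell_n]$, and $h_n\le0$ beyond $\ell_n$. To finish, note that \eqref{e.ell} and \eqref{e.small} give $\E|R_k|\le\E e_k+C/k+k^{-1}\int|h_k|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.clt}]
Let $B_n=X_n/\ell_n$ and $\eta_k=I_kD_k-\sigma r_k$. Then
\[
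B_{k+1}-B_k=\big(\eta_k+R_k+O(|X_k|/k^2)\big)/\ell_{k+1}.
\]
Sum over $k\ge n$, using $\E|X_k|\le C\ell_k$ and applying Proposition~\ref{p.linear} on dyadic blocks. We find that $\ell_n^{1/2}(B-B_n)$ differs from
\[
\ell_n^{1/2}\sum_{k\ge n}\eta_k/\ell_{k+1}
\]
by a term tending to $0$ in $L^1$. This is an $L^2$-convergent sum of martingale differences, with $\E[\eta_k^2\mid\cF_k]=r_k(\E D^2-\sigma^2r_k)$. By \eqref{e.clock} we have $\sigma\Lambda_n/\ell_n\to B$, so summation by parts gives $\ell_n\sum_{k\ge n}r_k/\ell_{k+1}^2\to B/\sigma$ almost surely. The total conditional variance therefore tends to $B\,\E D^2/\sigma$. Since $r_k\le C\ell_k'$, the conditional Lindeberg sum at level $\delta$ is eventually at most $C\,\E[D^2;|D|>\delta\ell_n^{1/2}/2]$, which tends to $0$.

Fix $0<s<t<1$. Condition on the $\cF_n$-measurable event $\{s\le B_n\le t\}$, and divide the sum by $B_n^{1/2}$. The summands remain martingale differences, and their total conditional variance now tends to the constant $\E D^2/\sigma$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, the conditional law tends to the centred Gaussian with this variance. As $s,t$ are arbitrary and $B_n\to B$, the theorem follows.
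\end{proof}

\section{The logarithmic correction}\label{s.rate}

Assume the hypotheses of Theorem~\ref{t.rate}, with $|D|\le R$. By \eqref{e.pot}, $u_{n+1}=\cS u_n$, where $\cS v=v-\sigma(Av/\sigma)_+^{m+1}$. This scheme has a comparison principle:
\begin{equation}\label{e.comp}
v\le w\text{ on }[x-R,x+R]\ \text{ and }\ Av(x),Aw(x)\le\sigma p^*\quad\Longrightarrow\quad\cS v(x)\le\cS w(x).
\end{equation}
Indeed, by the mean value theorem, $\cS w-\cS v=(1-r)(w-v)+r\,\nu*(w-v)$ at $x$ for some $r\in[0,1]$.

\subsection{The left edge}

Let $W_n=n^{1/m}u_n$, which is nondecreasing in $n$ by Proposition~\ref{p.mono}, and let $\eta=\sigma m^{-1/m}/2$.

\begin{prop}\label{p.edge}
There is $\gamma=\gamma(m,\nu)\in[0,\infty)$, zero if and only if $D\ge0$ almost surely, with the following properties.
\begin{enumerate}
\item[(a)] If $\gamma'>\gamma$, then $W_n<\eta$ on $(-\infty,-\gamma'\log n]$ for all large $n$.
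\item[(b)] If $\gamma'<\gamma$ and $H>0$, then $W_n\ge H$ on $[-\gamma'\log n,\infty)$ for all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
For large $n$ let $x_n=\min\{x:W_n(x)\ge\eta\}$. This sequence is nonincreasing. Also $x_n\ge-C\log n$, because $u_n\le u_0$ and $u_0$ decays exponentially at $-\infty$.

Let tildes refer to a second finitely supported initial law satisfying Proposition~\ref{p.mono}, possibly equal to $\mu$. We first find $c>0$ and $h\in\Z$ such that, for all $k,n\ge1$ and $x,y\in\Z$,
\begin{equation}\label{e.super}
\tilde W_k(y)\ge\eta\quad\Longrightarrow\quad\tilde W_{kn}(x+y+h)\ge c\,W_n(x).
\end{equation}
Choose $h$ with $G(h+z)>0$ for every $z$ in the support of $\mu$. The Markov property gives $G(0)G(x+y)\ge G(x)G(y)$. Hence $u_0(x)\le CG(x+h)$ and $\tilde u_k(x+y+h)\ge\tilde u_k(y)G(x+h)/G(0)$. So if $\tilde W_k(y)\ge\eta$, then $\tilde u_k(\cdot+y+h)\ge\eps u_0$ with $\eps=2ck^{-1/m}$. We take $c$ small enough that $(2c)^m\le1/2$.

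Let $K_j$ be Binomial$(j,\eps^m)$ and $v_j=\eps\,\E u_{K_j}$. Then $Av_j=\eps\sigma\E p_{K_j}$, and Jensen's inequality gives
\[
v_j-v_{j+1}=\eps^{m+1}\sigma\,\E\phi_{K_j}\ge\sigma(Av_j/\sigma)^{m+1}.
\]
Thus $v_{j+1}\le\cS v_j$, and \eqref{e.comp} gives $\tilde u_{k+j}(\cdot+y+h)\ge v_j$ for all $j$. For $j=k(n-1)$ we have $\P(K_j\le n)\ge1/2$, so $v_j\ge\eps u_n/2$. This proves \eqref{e.super}.

Since $u_n(+\infty)=1$, for each $H$ there are integers $n_H,C_H$ with $cW_{n_H}\ge H$ on $[C_H-h,\infty)$. By \eqref{e.super} with equal initial laws,
\begin{equation}\label{e.level}
W_{nn_H}\ge H\quad\text{on }[x_n+C_H,\infty).
\end{equation}
Take $H=\eta/c$ and apply \eqref{e.super} again. This gives $\tilde x_{knn_H}\le\tilde x_k+x_n+C$ for large $k,n$. Iterating in $k$, and using that $\tilde x_N$ is nonincreasing, we get
\begin{equation}\label{e.fek}
\limsup_{N\to\infty}\frac{\tilde x_N}{\log N}\le\frac{x_n+C}{\log(nn_H)} .
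\end{equation}
Take the lower limit in $n$. It follows that $x_n/\log n$ converges to a finite limit $-\gamma\le0$ which does not depend on the initial law. This gives (a). Part (b) follows from \eqref{e.level} and the monotonicity of $W_n$.

If $D\ge0$, then $u_n$ vanishes to the left of the support of $\mu$, so $\gamma=0$. Otherwise there are arbitrarily negative $x$ with $p_k(x)>0$ for some $k$. We have $p_{n+1}(x)\ge f(p_n(x))$, and the iterates of $f$ from any point of $(0,p^*]$ are asymptotic to $(mn)^{-1/m}$. As $u_n\ge\sigma p_n$, we get $\lim_nW_n(x)\ge2\eta$ at each such $x$. So $x_n\to-\infty$, the right side of \eqref{e.fek} is negative for some $n$, and $\gamma>0$.
\end{proof}

\subsection{Barriers}

Let $\kappa_0=\E D^2/(2m\sigma)$. Fix $\gamma'\ne\gamma$, a shift $\tau\in\R$ and $\lambda\in(0,1)$. In the region $t\ge1$, $y\ge1$, where
\[
y=x+\gamma'\log t+\tau,\qquad\text{put}\qquad g=y+(\kappa_0-\gamma)\log y .
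\]
Our barrier is $v(x,t)=(Y/\ell_t)^\alpha$, where
\[
Y=g\quad\text{if }\gamma'>\gamma,\qquad\qquad e^{-\lambda Y}=e^{-\lambda g}+e^{-\lambda\ell_t}\quad\text{if }\gamma'<\gamma .
\]
In the second case $0\le\min(g,\ell_t)-Y\le\lambda^{-1}\log2$. Write $v_n=v(\cdot,n)$.

\begin{lemma}\label{l.barrier}
For each sufficiently small $\lambda$ there is $Y_0$, independent of $\tau$, such that at every $(x,n)$ with $Y_0\le Y\le2M\ell_n$ we have $Av_n\le\sigma p^*$ and
\[
v_{n+1}\ge\cS v_n\ \text{ if }\gamma'>\gamma,\qquad v_{n+1}\le\cS v_n\ \text{ if }\gamma'<\gamma .
\]
\end{lemma}

\begin{proof}
Let $\pi=\partial Y/\partial g$. In the first case $\pi=1$. In the second, $\pi=e^{-\lambda(g-Y)}$ and $1-\pi=e^{-\lambda(\ell_t-Y)}$. Write $\cE$ for any quantity bounded in absolute value by $C\lambda(1-\pi)+o(1/Y)$. Here $C$ is independent of $\lambda$, and the second term refers to $Y\to\infty$ with $\lambda$ fixed.

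Both $1/t$ and $(1-\pi)/Y$ are $\cE$. Also $1/y=1/Y+\cE$: if $\pi\ge1/2$ then $y\sim Y$, and otherwise both terms are $O((1-\pi)/Y)$. Hence $g_x=1+(\kappa_0-\gamma)/Y+\cE$. Differentiation gives
\begin{gather*}
v_x=\frac\alpha{\ell_t}\Big(\frac Y{\ell_t}\Big)^{1/m}\pi g_x,\qquad
(\log v_x)_x=\frac{\pi g_x}{mY}-\lambda(1-\pi)g_x+\frac{g_{xx}}{g_x}=\frac1{mY}+\cE,\\
-\partial_tv=\frac{v\pi}{mt}\Big(1-\frac{(m+1)\gamma'g_x}Y-\frac{(1-\pi)(\ell_t-Y)}{\pi Y}\Big).
\end{gather*}
The last fraction is $\cE$. Indeed, $q\log(1/q)\le\sqrt q\,(1-q)$ on $(0,1]$, so this fraction is at most $\sqrt{1-\pi}/(\lambda Y)\le\lambda(1-\pi)+\lambda^{-3}Y^{-2}$.

Moving $x$ by at most $R$, or $t$ by at most $1$, changes $Y$ and $\log(1-\pi)$ (when $\pi<1$) by $O(1)$, and changes $\log\pi$ by $\cE$. The move in $t$ changes $\log(v/t)$ by $O(1/t)$. Consequently
\[
Av=\E\int_0^Dv_x(x-s,t)\,ds=\sigma v_x\Big(1-\frac{\kappa_0}Y+\cE\Big).
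\]
For small $\lambda$ and large $Y$ this lies in $[0,C/\ell_t]\subset[0,\sigma p^*]$. Using \eqref{e.ell}, and integrating $\partial_tv$ over $[n,n+1]$, we obtain
\begin{align*}
v_n-\cS v_n&=\frac{v\pi}{mn}\,\pi^m\Big(1-\frac{(m+1)\gamma}Y+\cE\Big),\\
v_n-v_{n+1}&=\frac{v\pi}{mn}\Big(1-\frac{(m+1)\gamma'}Y+\cE\Big).
\end{align*}
If $\gamma'>\gamma$, then $\pi=1$ and $\cE=o(1/Y)$, so the first expression is the larger. If $\gamma'<\gamma$, use $\pi^m\le1-\min(m,1)(1-\pi)$. For small $\lambda$ this absorbs the errors $C\lambda(1-\pi)$, and the second expression is the larger.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rate}]
We compare $u_n$ and $v_n$ on a region $\{n\ge n_1,\ y\ge y_0\}$. We take $n_1$ and $y_0$ large enough that $n_1\ge|\gamma'|$ and that, on this region, $Y\ge Y_0$, $g\le2y$ and $g$ increases with $y$. By Lemma~\ref{l.barrier}, \eqref{e.comp} and induction on $n$, it suffices to check the comparison at time $n_1$ and on the strip $y_0\le y\le y_0+R+1$. Points with $Y>2M\ell_n$ occur only for the upper barrier, and there $v_{n+1}\ge M\ge u_{n+1}$.

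Let $\gamma'>\gamma$. Choose $n_1$ so that Proposition~\ref{p.edge}(a) holds for $n\ge n_1$. Enlarge $y_0$ so that $v_{n_1}\ge M$ and $n^{1/m}v_n=(g/\ell_1)^\alpha\ge\eta$ whenever $y\ge y_0$. Take $\tau=y_0+R+1$. Then $u_n<\eta n^{-1/m}$ on the strip and to its left. Hence $u_n\le v_n$ on the whole region.

Let $\gamma'<\gamma$, and take $2\lambda$ below the exponential decay rate of $b$. On the strip, $n^{1/m}v_n\le H:=(2(y_0+R+1)/\ell_1)^\alpha$. Choose $n_1$ so that Proposition~\ref{p.edge}(b) holds for this $H$ and all $n\ge n_1$. Then $u_n\ge v_n$ on the strip, for every $\tau\le0$. For $y\ge y_0$ we have $1-v_{n_1}\ge ce^{-2\lambda y}$ and $1-u_{n_1}\le Ce^{-2\lambda x}$, with constants independent of $\tau$. So $u_{n_1}\ge v_{n_1}$ there once $\tau$ is sufficiently negative. Hence $u_n\ge v_n\ge\Phi(g/\ell_n)-C/\ell_n$ on the whole region.

It remains to simplify these bounds. Uniformly in $y\ge y_0$,
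\[
\Phi(g/\ell_n)=\Phi\Big(\frac{y+(\kappa_0-\gamma)\log\ell_n}{\ell_n}\Big)+o\Big(\frac{\log n}{\ell_n}\Big).
\]
Indeed, $\log y\sim\log\ell_n$ for $\ell_n/\log n\le y\le2\ell_n$. For smaller $y$ we use $\Phi'(0+)=0$, and for larger $y$ both values of $\Phi$ equal $1$. For $y<y_0$, the main term on the right is $o(\ell_n^{-1}\log n)$, as is $\eta n^{-1/m}$. Finally, $|F_n-u_n|\le C/\ell_n$ and
\[
y+(\kappa_0-\gamma)\log\ell_n=x+(\kappa+\gamma'-\gamma)\log n+O(1).
\]
Letting $\gamma'\to\gamma$ from each side proves the expansion. The last assertion follows because $\sup_x|\Phi(x+h)-\Phi(x)|\sim\alpha h$ as $h\downarrow0$.
\end{proof}

\section{Higher dimensions}\label{s.high}

Assume the hypotheses of Theorem~\ref{t.high}, and let $\rho^n(t)$ be the density of $Q_n(X_{\lfloor nt\rfloor}+V)$. The theorem is an immediate consequence of the next two propositions.

\begin{prop}\label{p.compact}
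Every subsequence of $(\rho^n)$ has a further subsequence which converges in $L^1(\R^d)$, for every $t>0$, to a source solution.
\end{prop}

\begin{prop}\label{p.unique}
There is at most one source solution.
\end{prop}

We begin with some Fourier estimates. For $\chi\in C_b^3(\R^d)$, Taylor expansion, first in $x$ and then in $y$, gives
\begin{equation}\label{e.gen}
L^2\,\E\big[\chi(x+D'/L^2,y+D''/L)-\chi(x,y)\big]\longrightarrow\partial_x\chi+\tfrac12\Delta_y\chi\qquad(L\to\infty).
\end{equation}
The error is at most $C\|\chi\|_{C^3}\E[(|D'|+|D''|^2)\min(1,|D|/L)]$.

For $\xi=T^{\mathsf T}(\zeta',\zeta'')\in[-\pi,\pi]^d$, put $[\xi]=|\zeta'|+|\zeta''|^2$ and $\psi(\xi)=1-\E e^{i\xi\cdot D}$. Applying \eqref{e.gen} to exponentials, with $L^{-2}=[\xi]$, gives $\psi(\xi)=-i\zeta'+\frac12|\zeta''|^2+o([\xi])$ as $\xi\to0$. Since $\psi$ has no other zero, $|\psi(\xi)|\ge c[\xi]$ on the whole cube.

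For $\lambda>0$, the resolvent $\cR=\lambda(\lambda+A)^{-1}$ is convolution with a probability measure. As $\operatorname{Re}\psi\ge0$,
\begin{equation}\label{e.res}
|\hat\cR(\xi)|\le\frac C{1+[\xi]/\lambda},\qquad\text{and}\qquad\phi_n-\cR\phi_n=\lambda^{-1}\cR A\phi_n .
\end{equation}

\begin{lemma}\label{l.sup}
$\|p_n\|_\infty\le Cn^{-(d+1)\beta}$.
\end{lemma}

\begin{proof}
Let $s=\|p_n\|_\infty$. By Fourier inversion, the kernel of $\cR^{d+1}$ is at most $C\lambda^{(d+1)/2}$. By \eqref{e.AB} and \eqref{e.res}, $\phi_n\le\cR\phi_n+s/(\lambda mn)$. Iterate this $d+1$ times and use $\|\phi_n\|_1\le s^m$ to get
\[
s^{m+1}\le C\lambda^{(d+1)/2}s^m+(d+1)s/(\lambda mn).
\]
The choice $\lambda=2(d+1)/(mns^m)$ gives $s\le C(ns^m)^{-(d+1)/2}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.compact}]
Write $L=L_n$, $k=\lfloor nt\rfloor$ and $\omega=|\det Q_n|$, so that $\omega^m=L^2/n$. The density $\rho^n(t)$ equals $p_k(x)/\omega$ on the cell $Q_n(x+[0,1)^d)$. For $k\ge1$, Lemma~\ref{l.sup} gives $\rho^n(t)\le Ct^{-(d+1)\beta}$ and $\E N_k\le Ck^{2\beta}$. It follows that the first coordinate of $Q_n(X_k-X_0)$ has absolute first moment at most $Ct^{2\beta}$. The other coordinates are martingales in $k$, with second moment at most $Ct^{2\beta}$. So $(\rho^n(t))_n$ is tight, and its limit points tend to $\delta_0$ as $t\to0$.

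Next fix $t$, let constants depend on it, and take $\lambda=K/L^2$ with $K\ge1$. We have $\|\phi_k\|_2^2\le C\omega^{2m+1}$. By \eqref{e.AB} and \eqref{e.res},
\[
\|\phi_k-\cR\phi_k\|_2^2\le\|\phi_k\|_\infty\,\lambda^{-1}\|A\phi_k\|_1\le C\omega^{2m+1}/K .
\]
For $h\in\Z^d$ we have $|\xi\cdot h|\le|Q_nh|(1+L^2[\xi])$, so $|e^{i\xi\cdot h}-1||\hat\cR(\xi)|\le CK|Q_nh|$. Plancherel's theorem now gives
\[
\|\phi_k(\cdot+h)-\phi_k\|_2\le C\omega^{m+1/2}\big(K^{-1/2}+K|Q_nh|\big).
\]
For a function constant on cells, the squared $L^2$ distance to a translate is an average of the squared distances to neighbouring lattice translates. So translation by $z\in\R^d$ changes $\rho^n(t)^{m+1}$ by at most $C(K^{-1/2}+K|z|+K/L)$ in $L^2(\R^d)$. By the Kolmogorov--Riesz theorem these functions are precompact in $L^2_{\rm loc}$. With boundedness and tightness, this makes $(\rho^n(t))_n$ precompact in $L^1$.

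By \eqref{e.AB}, $\|\rho^n(t)-\rho^n(s)\|_1\le\frac2m\log(t/s)+o(1)$ for $0<s<t$. A diagonal argument over rational times therefore gives a subsequence converging for every $t>0$ to some $\rho\in C((0,\infty);L^1)$. Proposition~\ref{p.mono} shows that $t^{1/m}\rho(t)$ is nondecreasing. Finally, for a test function $\chi$, \eqref{e.rec} reads
\[
\int\chi\,\big(\rho^n(t+\tfrac1n)-\rho^n(t)\big)=\frac1n\int\rho^n(t,z)^{m+1}L^2\,\E[\chi(z+Q_nD)-\chi(z)]\,dz .
\]
Summing over time and using \eqref{e.gen}, we see that $\rho$ solves \eqref{e.pde}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.unique}]
Let $P_r$ be convolution with the law of $(r,\mathcal W_r)$, where $\mathcal W$ is a Brownian motion in $\R^{d-1}$. This semigroup has generator $-\partial_x+\frac12\Delta_y$. Its potential kernel is the lower semicontinuous function
\[
\Gamma(x,y)=(2\pi x)^{-(d-1)/2}e^{-|y|^2/(2x)}\ind_{\{x>0\}}.
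\]
Let $h\in L^1\cap L^\infty$ and $z=\Gamma*h$. Splitting $\Gamma$ at $x=K$ shows that $z$ is continuous, vanishes at infinity, and satisfies $\|z\|_\infty\le K\|h\|_\infty+K^{-(d-1)/2}\|h\|_1$. Moreover,
\begin{equation}\label{e.kato}
\int_{\{z>\delta\}}h\ge0\qquad\text{for every }\delta>0 .
\end{equation}
Indeed, $\int_{\{z>\delta\}}(z-P_rz)\ge\int(z-\delta)_+-\int P_r(z-\delta)_+=0$, and $(z-P_rz)/r\to h$ in $L^1$ as $r\to0$.

Let $\rho$ be a source solution and $w(t)=\Gamma*\rho(t)$. By the bound above, $w$ is jointly continuous. Put $J=\int_s^t\rho^{m+1}$. Equation \eqref{e.pde} gives $J-P_KJ=\int_0^KP_r(\rho(s)-\rho(t))\,dr$. Letting $K\to\infty$,
\begin{equation}\label{e.w}
w(s)-w(t)=\int_s^t\rho(r)^{m+1}\,dr .
\end{equation}
So $w$ is nonincreasing in time. Since $\rho(s)\to\delta_0$, lower semicontinuity gives $\lim_{s\to0}w(s)\ge\Gamma$. For every mollifier $\chi$ we have $\chi*w(t)\le\lim_{s\to0}(\chi*\Gamma)*\rho(s)=\chi*\Gamma$, so $w(t)\le\Gamma$ away from the origin. This also holds at the origin, by continuity from $\{x<0\}$.

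Let $\tilde\rho$ be a second source solution, with potential $\tilde w$, and fix $\eps,\delta>0$. As $s\downarrow0$, the functions $(w(\eps)-\tilde w(s))_+$ decrease to $0$. They are continuous and vanish at infinity, so the convergence is uniform by Dini's theorem. Thus $z(t)=w(t+\eps)-\tilde w(t)$ satisfies $z(s)\le\delta$ for all small $s$. By \eqref{e.w}, $\partial_tz=-qh$, where
\[
h(t)=\rho(t+\eps)-\tilde\rho(t),\qquad q(t)=(m+1)\int_0^1\big(r\rho(t+\eps)+(1-r)\tilde\rho(t)\big)^m\,dr .
\]
Both $t^{1/m}\rho(t+\eps)$ and $t^{1/m}\tilde\rho(t)$ are nondecreasing, and hence so is $tq(t)$. We use the versions given by right limits along rational times, so that this holds at almost every point of space.

Fix $t_1>s$ and $\eta>0$, and let $C$ bound $tq$ on $[s,t_1]\times\R^d$. The weight $1/(tq+\eta)$ is nonincreasing in $t$, and $(z(s)-\delta)_+=0$. Integration by parts in time gives
\[
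\frac{(z(t_1)-\delta)_+}{C+\eta}\le\int_s^{t_1}\frac{\partial_t(z-\delta)_+}{tq+\eta}\,dt=-\int_s^{t_1}\frac{qh}{tq+\eta}\,\ind_{\{z>\delta\}}\,dt .
\]
Integrate over $\R^d$ and let $\eta\to0$. Since $h=0$ wherever $q=0$, dominated convergence shows that the right side tends to $-\int_s^{t_1}t^{-1}\int_{\{z(t)>\delta\}}h(t)\,dt$. This is nonpositive by \eqref{e.kato}, so $z(t_1)\le\delta$. Letting $\delta,\eps\to0$ gives $w\le\tilde w$. By symmetry $w=\tilde w$, and applying $\partial_x-\frac12\Delta_y$ gives $\rho=\tilde\rho$.
\end{proof}

\section{Generalizations, limitations, and open questions}\label{s.open}

\noindent\emph{1. Lattice effects.} Suppose $d=1$, $0<\sigma<\infty$, and the support of $\nu$ generates $R\Z$. Condition on $X_0\equiv j\pmod R$, an event of probability $\pi_j>0$. Then $(X_n-j)/R$ is a cooperative motion whose step is $D/R$ with probability $\pi_j^m$ and $0$ otherwise. By Theorem~\ref{t.slln}, $X_n/\ell_n\to(R\pi_j)^\theta B$ almost surely on this event, with $B$ conditionally $\mathrm{Beta}(\alpha,1)$. So the Beta mixtures found in \cite[Section 5.1]{ACM} are also almost sure limits.

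\smallskip
\noindent\emph{2. The delay.} When negative steps are allowed, $\gamma$ is defined by a subadditive limit, and we have no formula for it. We have also not determined the order of the remainder in Theorem~\ref{t.rate}.

\smallskip
\noindent\emph{3. Higher dimensions.} The convergence of $Q_nX_n$ cannot be almost sure. Each transverse coordinate of $TS$ changes sign infinitely often, so an almost sure limit would lie on the line $\{y=0\}$, whereas the limit law has a density. By uniqueness, $\rho$ is self-similar and is radial in $y$. We do not know whether it has a closed form.

\end{document}
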